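\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Yaglom limits via concavity]{Yaglom limits for one-dimensional diffusions with singular boundary points: a proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hening and Kolb determined the long-time behavior, conditioned on survival, of a diffusion on $(0,\infty)$ with an exit boundary at $0$, a natural boundary at $\infty$ and strictly positive spectrum. We give a short proof of their theorem and remove their regularity assumption on the semigroup. The proof is based on the time-integrated transition density, which in natural scale is concave in each space variable. It needs no eigenfunction expansion, and it covers regular and entrance boundaries as well.
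\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $b\in C^1((0,\infty))$, let $(B_t)_{t\ge0}$ be a Brownian motion, and let $(X_t)_{t\ge 0}$ solve
\[
dX_t=dB_t-b(X_t)\,dt
\]
until the time $T_0$ at which it reaches $0$, where it is stopped. No growth condition is placed on $b$ at either end of $(0,\infty)$. An \emph{initial distribution} is a probability measure $\nu$ on $(0,\infty)$, and $\Pr^\nu$ is the corresponding law of the process.

\begin{definition}
An initial distribution $\pi$ is \emph{quasistationary} if $\Pr^\pi(X_t\in\cdot\mid T_0>t)=\pi$ for all $t\geq 0$. It \emph{attracts} $\nu$, or is the \emph{Yaglom limit} of $\nu$, if
\[
\lim_{t\to\infty}\Pr^\nu(X_t\in A\mid T_0>t)=\pi(A)\quad\text{for every Borel set }A\subset(0,\infty).
\]
The process \emph{escapes to infinity} if $\Pr^\nu(X_t<a\mid T_0>t)\to0$ for all $a>0$.
\end{definition}

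Put $\rho(x)=\exp(-2\int_1^xb(y)\,dy)$ and $\rho(dx)=\rho(x)\,dx$. Let $L$ be the Friedrichs extension in $L^2((0,\infty),\rho)$ of
\[
\tau=-\frac12\frac{d^2}{dx^2}+b(x)\frac{d}{dx}
\]
on $C_c^\infty((0,\infty))$, and let $\lambda_0=\inf\operatorname{spec}(L)$.

\subsection{Main results}
We use Feller's terminology for the endpoints.

\begin{definition}
The point $0$ is \emph{accessible} if $\int_0^1\rho(x)\int_0^x\rho(y)^{-1}dy\,dx<\infty$. It is then \emph{regular} if $\rho((0,1))<\infty$ and \emph{exit} otherwise. The point $\infty$ is \emph{inaccessible} if $\int_1^\infty\rho(x)^{-1}\int_1^x\rho(y)\,dy\,dx=\infty$. It is then \emph{entrance} if $\int_1^\infty\rho(x)\int_1^x\rho(y)^{-1}dy\,dx<\infty$ and \emph{natural} otherwise. Absorption is \emph{certain} if $\Pr^x(T_0<\infty)=1$ for all $x>0$.
\end{definition}

From now on $0$ is accessible and $\infty$ is inaccessible. We normalize the scale function so that $s(0)=0$ and $s(1)=1$:
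\[
s(x)=\frac1J\int_0^x\rho(y)^{-1}\,dy,\qquad J=\int_0^1\rho(y)^{-1}\,dy.
\]

\begin{theorem}\label{t:main}
Let $0$ be exit or regular, let $\infty$ be natural or entrance, and suppose that $\lambda_0>0$.
\begin{itemize}
\item[i)] If absorption is not certain, the process escapes to infinity exponentially fast. More precisely, for every initial distribution $\nu$ and every $a>0$ there is a constant $C$ with
\[
\Pr^\nu(X_t<a\mid T_0>t)\le Ce^{-\lambda_0t},\qquad t\ge0.
\]
If $(0,a)$ is replaced by a compact subset of $(0,\infty)$, then $C$ can be chosen independently of $\nu$.
\item[ii)] If absorption is certain, the equation $\tau\varphi=\lambda_0\varphi$ has a positive solution with $\varphi(x)=O(s(x))$ as $x\to0$, unique up to a constant factor. It is $\rho$-integrable, and
\[
\pi(dx)=\frac{\varphi(x)\,\rho(dx)}{\int_0^\infty\varphi\,d\rho}
\]
is a quasistationary distribution. It attracts every $\nu$ with $\int s\,d\nu<\infty$, and in particular every compactly supported $\nu$.
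\end{itemize}
\end{theorem}

For an entrance boundary the restrictions on $\lambda_0$ and $\nu$ can be dropped.

\begin{theorem}\label{t:entrance}
Let $0$ be exit or regular and let $\infty$ be entrance. Then absorption is certain and $\lambda_0>0$. The measure $\pi$ attracts all initial distributions and is the only quasistationary distribution.
\end{theorem}

The idea of the proof is to study the tail integral of the transition density,
\[
h_t(x,y)=\int_t^\infty p(r,x,y)\,dr,
\]
instead of the density itself. In natural scale and under certain absorption, $h_t(x,y)=\E^x[X_t\wedge y]$. As a function of $y$ this is concave and determines the law of $X_t$. By symmetry it is concave in $x$ too, which gives a Harnack inequality with no time lag. It is also a positive semidefinite kernel, so that its behavior in $t$ is controlled by the diagonal.

\subsection{Comparison with existing results}
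Theorem \ref{t:main} contains the main theorem of Hening and Kolb \cite[Theorem 1.8]{HK}. There $0$ is exit, $\infty$ is natural and $\nu$ has compact support. It is also assumed \cite[Assumption 1.7]{HK} that $e^{-tL}\ind_{[0,z]}$ lies in $L^2(\rho)$ and is the $L^2$-limit of $e^{-tL}\ind_{[\ve,z]}$ as $\ve\to0$. Hening and Kolb conjectured that this assumption is unnecessary, and Theorem \ref{t:main} confirms their conjecture.

Their proof follows the route developed for a regular boundary by Mandl \cite{M}, Collet, Mart\'inez and San Mart\'in \cite{CMS}, Steinsaltz and Evans \cite{SE} and Kolb and Steinsaltz \cite{KS}. It constructs a Weyl--Titchmarsh expansion at the singular endpoint, deduces convergence on compact sets, proves a dichotomy between convergence and escape, and excludes escape by a martingale estimate. None of these four steps is needed here. Apart from standard measure theory, we use only the spectral theorem for an abstract selfadjoint operator and the textbook facts listed in Section \ref{s:setting}.

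Theorem \ref{t:entrance} is known; see \cite{C09,L,HK}, and \cite{CV18} for exponential rates. We include it because it takes only a few more lines.

Several ingredients come from earlier work.
\begin{itemize}
\item Lemma \ref{l:ratio} adapts Davies' method \cite{D} of passing from the diagonal to off-diagonal ratio limits in time; see also \cite[Section 7]{P}. That $\lambda_0$ lies in the support of the spectral measure of a positive function appears in \cite[Lemma 2.2]{KS}.
\item Lemma \ref{l:zero} is an instance of the comparison of two Lyapunov functions used by Champagnat and Villemonais \cite{CV23}.
\item Yamato \cite[Theorem 1.1]{Y1} takes subsequential limits on the compactified half-line, as we do. He reduces convergence to two hypotheses that have to be checked separately: a ratio limit for the tail of $T_0$, and a uniqueness property for its law.
\item The description of quasistationary distributions as fixed points of the normalized Green operator goes back to \cite{FKMP}. For diffusions, Yamato \cite{Y2} studies the iterates of this operator using the potentials $\int(z\wedge y)\,\mu(dz)$. Concave functions also appear in his work on conditioning \cite{Y3}.
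\end{itemize}
What we add is the use of the concavity of $h_t$ in both variables, which reduces the Yaglom limit to the three short lemmas of Section \ref{s:analytic}.

\subsection{Outline}
Section \ref{s:analytic} contains the estimates for $h_t$. Theorem \ref{t:main} is proved in Section \ref{s:natural} and Theorem \ref{t:entrance} in Section \ref{s:entrance}.

\section{Analytic results}\label{s:analytic}

\subsection{The diffusion in natural scale}\label{s:setting}
Both theorems can be read in the coordinate $s(x)$, so we work with $Y_t=s(X_t)$ on $I=(0,\ell)$, where $\ell=s(\infty)\in(1,\infty]$. Let $m$ be the image of the measure $2J\rho$ under $s$. It has a positive continuous density $m'$, and $\tau$ becomes $f\mapsto-f''/m'$. Accessibility of $0$ means that
\begin{equation}\label{e:access}
\int_0^1z\,m(dz)<\infty.
\end{equation}
Starting points, initial distributions and hitting times $T_y$ now refer to $Y$. We write $P_tf(x)=\E^x[f(Y_t);T_0>t]$ and $\nu(f)=\int f\,d\nu$, and we set
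\[
w(x)=1-x/\ell,\qquad G(x,y)=\min\{x\,w(y),\,y\,w(x)\}.
\]
If $\ell=\infty$, then $w\equiv1$ and $G(x,y)=x\wedge y$. The following facts are classical; see \cite[Chapters 3 and 4]{IM} and \cite[Chapter II]{BS}.
\begin{itemize}
\item[(F1)] $P_t$ has a density $p(t,x,y)$ with respect to $m$ which is positive, jointly continuous, symmetric in $x,y$, and satisfies the Chapman--Kolmogorov equation. On $L^2(I,m)$ we have $P_t=e^{-tL}$.
\item[(F2)] $\int_0^\infty p(t,x,y)\,dt=G(x,y)$.
\item[(F3)] $Y$ is a nonnegative local martingale, so $\E^x[Y_t]\le x$. Moreover $\Pr^x(T_y<T_0)=x/y$ for $x<y<\ell$, and $\Pr^x(T_0<\infty)=w(x)$.
\end{itemize}
In particular, absorption is certain if and only if $\ell=\infty$.

For $t\ge0$ and $x,y\in I$ define
\begin{equation}\label{e:h}
h_t(x,y)=\int_t^\infty p(r,x,y)\,dr=\E^x[G(Y_t,y);T_0>t],
\end{equation}
where the second equality comes from (F1) and (F2). The first expression shows that $h_t$ is positive, symmetric and decreasing in $t$, and that $P_rh_t(\cdot,y)=h_{t+r}(\cdot,y)$. The second shows that $h_t$ is concave in $y$, since $G$ is. Hence $h_t$ is concave in each variable. Finally, put
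\[
g(x)=G(x,1),\qquad V(x)=\frac{1+x}{w(1)},\qquad H(t)=h_t(1,1),\qquad\kappa=H(1)>0,
\]
and note that $P_tg(x)=h_t(x,1)$.

\subsection{A Harnack inequality}

\begin{lemma}\label{l:harnack}
For all $t\ge0$ and $x,y\in I$,
\[
g(x)\,h_t(1,y)\le h_t(x,y)\le V(x)\,h_t(1,y).
\]
In particular,
\begin{equation}\label{e:harnack}
gH(t)\le P_tg\le VH(t),\qquad g(x)^2H(t)\le h_t(x,x)\le V(x)^2H(t),
\end{equation}
and $P_1g\ge\kappa g$.
\end{lemma}

\begin{proof}
A nonnegative concave function $f$ on $I$ lies above its chords to the endpoints (and is nondecreasing if $\ell=\infty$). Thus
\[
f(x)\ge f(z)\min\{x/z,\,w(x)/w(z)\},\qquad x,z\in I.
\]
Applying this to the pairs $(x,1)$ and $(1,x)$ gives $g(x)f(1)\le f(x)\le V(x)f(1)$. Now take $f=h_t(\cdot,y)$. The remaining claims follow by taking $y=1$ or $y=x$ and using symmetry.
\end{proof}

\subsection{The boundary at $0$}
The function $g$ vanishes at $0$ while $w$ does not. The next lemma therefore says that the surviving mass cannot all concentrate near $0$. It is this estimate that makes \cite[Assumption 1.7]{HK} unnecessary.

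\begin{lemma}\label{l:zero}
We have $\Pr^x(T_0>1)\to0$ as $x\to0$. For every initial distribution $\nu$ there is a constant $C_\nu$ such that
\[
\nu(P_tw)\le C_\nu\,\nu(P_tg),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
For $x<1$, Markov's inequality, (F2) and (F3) give
\[
\Pr^x(T_0>1)\le\Pr^x(T_1<T_0)+\E^x[T_0\wedge T_1]\le x+\int_0^1(x\wedge z)\,m(dz).
\]
This tends to $0$ by \eqref{e:access} and dominated convergence.

Consequently $P_1w\le\frac\kappa2w$ on some interval $(0,\delta)$ with $\delta\le1$. On $[\delta,\ell)$ we have $P_1w\le w\le cg$ with $c=1/(\delta w(1))$. So on all of $I$,
\[
P_1w\le\tfrac\kappa2\,w+cg\qquad\text{and}\qquad P_1g\ge\kappa g.
\]
Hence $R(t)=\nu(P_tw)/\nu(P_tg)$ satisfies $R(t+1)\le\frac12R(t)+c/\kappa$. As $R\le1/\nu(P_1g)$ on $[0,1]$, the function $R$ is bounded.
\end{proof}

\subsection{A ratio limit}

\begin{lemma}\label{l:ratio}
Suppose that $\lambda_0>0$. Then $H(t)=O(e^{-\lambda_0t})$, and for fixed $r>0$ and $y\in I$,
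\[
\sup_{x\in I}\frac{|h_{t+r}(x,y)-e^{-\lambda_0r}h_t(x,y)|}{V(x)}=o(H(t))\qquad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
The function $\xi_y=p(1,y,\cdot)$ lies in $L^2(I,m)$, because $\|\xi_y\|^2=p(2,y,y)$. Let $\mu_y$ be its spectral measure for $L$, a finite nonzero measure on $[\lambda_0,\infty)$. By (F1) we have $p(t+2,x,y)=\langle\xi_x,e^{-tL}\xi_y\rangle$, and so
\begin{equation}\label{e:spectral}
h_{t+2}(x,y)=\langle\xi_x,L^{-1}e^{-tL}\xi_y\rangle,\qquad h_{t+2}(y,y)=\int\lambda^{-1}e^{-t\lambda}\,\mu_y(d\lambda).
\end{equation}
This gives $H(t)=O(e^{-\lambda_0t})$.

By \eqref{e:spectral}, $\min\operatorname{supp}\mu_y=-\lim_{t\to\infty}t^{-1}\log h_t(y,y)$. By \eqref{e:harnack} this number, say $\theta$, does not depend on $y$. Thus the spectral projection of $L$ for $(-\infty,\theta)$ annihilates every $\xi_y$. The $\xi_y$ span a dense subspace, since $\langle\xi_y,f\rangle=e^{-L}f(y)$ and $e^{-L}$ is injective. So the projection is zero, and $\theta=\lambda_0$.

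Put $D_t=e^{-\lambda_0r}h_t-h_{t+r}$. By \eqref{e:spectral}, the ratio $D_{t+2}(y,y)/h_{t+2}(y,y)$ is the mean of $e^{-\lambda_0r}-e^{-\lambda r}$ under the probability measure proportional to $\lambda^{-1}e^{-t\lambda}\mu_y(d\lambda)$. As $t\to\infty$ this measure concentrates at $\min\operatorname{supp}\mu_y=\lambda_0$. Therefore
\[
D_t(y,y)=o(h_t(y,y))=o(H(t)).
\]
The operator $L^{-1}e^{-tL}(e^{-\lambda_0r}-e^{-rL})$ is nonnegative, so $D_t$ is a positive semidefinite kernel for $t\ge2$. The Cauchy--Schwarz inequality and \eqref{e:harnack} now yield
\[
D_t(x,y)^2\le D_t(x,x)\,D_t(y,y)\le h_t(x,x)\,D_t(y,y)\le V(x)^2H(t)\,D_t(y,y),
\]
which proves the lemma.
\end{proof}

\section{Yaglom limits}\label{s:Yaglom}

\subsection{Natural or entrance boundary at $\infty$}\label{s:natural}
We begin with the case of uncertain absorption.

\begin{proof}[Proof of Theorem \ref{t:main} i)]
Here $\ell<\infty$, so $V$ is bounded. For $a\in I$, the three lemmas give
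\[
w(a)\,\Pr^\nu(Y_t<a,\,T_0>t)\le\nu(P_tw)\le C_\nu\,\nu(V)\,H(t)=O(e^{-\lambda_0t}).
\]
The first claim follows because, by (F3),
\begin{equation}\label{e:survive}
\Pr^\nu(T_0>t)\ge\Pr^\nu(T_0=\infty)=\frac1\ell\int x\,\nu(dx)>0.
\end{equation}
If $K\subset I$ is compact, then $\ind_K$ is bounded by a multiple of $g$. Using symmetry, the bound $G(z,x)\le xw(z)$, and Lemma \ref{l:zero} for the point mass $\delta_1$, we get
\[
P_tg(x)=h_t(1,x)\le x\,P_tw(1)\le C_{\delta_1}\,x\,H(t).
\]
Integrating against $\nu$ and dividing by $\Pr^\nu(T_0>t)$ gives, by \eqref{e:survive}, a bound $Ce^{-\lambda_0t}$ with $C$ independent of $\nu$.
\end{proof}

For certain absorption we consider a limit point of the conditioned laws on $[0,\infty]$. Lemma \ref{l:zero} shows that its potential is not zero, and Lemma \ref{l:ratio} shows that this potential is an eigenfunction. This identifies the limit point up to an atom at $0$, which disappears after one more unit of time.

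\begin{proof}[Proof of Theorem \ref{t:main} ii)]
Now $I=(0,\infty)$, $w\equiv1$ and $G(x,y)=x\wedge y$. The hypothesis on $\nu$ reads $\nu(V)<\infty$. Put $\pi_t=\Pr^\nu(Y_t\in\cdot\mid T_0>t)$ and
\[
u_t(y)=\int(z\wedge y)\,\pi_t(dz)=\frac{\int h_t(x,y)\,\nu(dx)}{\Pr^\nu(T_0>t)},
\]
where we used \eqref{e:h}. Any sequence of times tending to infinity has a subsequence $(t_n)$ along which $\pi_{t_n}$ converges weakly to a probability measure $\pi_*$ on the compact space $[0,\infty]$. Then, for every $y>0$,
\[
u_{t_n}(y)\longrightarrow u(y):=\int_{[0,\infty]}(z\wedge y)\,\pi_*(dz).
\]

\medskip\noindent\textbf{Step 1} ($u$ is a positive eigenfunction).
Lemma \ref{l:zero} says that $u_t(1)\ge1/C_\nu$. Thus $u(1)>0$, and $u>0$ on $I$ by concavity. Since $g\le1$, \eqref{e:harnack} gives
\begin{equation}\label{e:lower}
\Pr^\nu(T_0>t)\ge\nu(P_tg)\ge\nu(g)H(t).
\end{equation}
Hence, by Lemma \ref{l:ratio}, for fixed $r,y>0$ and $t\to\infty$,
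\[
P_ru_t(y)-e^{-\lambda_0r}u_t(y)=\frac{\int\bigl(h_{t+r}(x,y)-e^{-\lambda_0r}h_t(x,y)\bigr)\,\nu(dx)}{\Pr^\nu(T_0>t)}\longrightarrow0.
\]
We have $u_t(z)\le z$ and $\E^y[Y_r]\le y$, so dominated convergence along $(t_n)$ gives
\begin{equation}\label{e:eigen}
P_ru=e^{-\lambda_0r}u,\qquad r>0.
\end{equation}

\medskip\noindent\textbf{Step 2} (identification of $\pi_*$).
Integrate \eqref{e:eigen} over $r\in(0,\infty)$. By (F2),
\[
\int_{[0,\infty]}(z\wedge y)\,\pi_*(dz)=u(y)=\lambda_0\int_I(z\wedge y)\,u(z)\,m(dz).
\]
Taking right derivatives in $y$ yields
\[
\pi_*((y,\infty])=u'(y)=\lambda_0\int_y^\infty u\,dm,\qquad y>0.
\]
So $\pi_*(\{\infty\})=0$, and $\pi_*=\lambda_0u\,m$ on $I$. In particular $u$ is $m$-integrable. We also see that $u$ solves $u''=-\lambda_0m'u$, and clearly $u(y)\le y$.

Let $v$ be any solution of this equation with $v(y)=O(y)$ at $0$. By \eqref{e:access}, $v''$ is integrable near $0$, so $v'$ is bounded there. The Wronskian $uv'-u'v$ is constant and tends to $0$ at $0$, so $v$ is a multiple of $u$. Thus $\varphi=u\circ s$ has the properties stated in the theorem, and the probability measure
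\[
\pi=\frac{u\,m}{\int_Iu\,dm}
\]
depends neither on $\nu$ nor on $(t_n)$. By \eqref{e:eigen} and the symmetry of $p$ we have $\pi P_r=e^{-\lambda_0r}\pi$, so $\pi$ is quasistationary. Finally,
\[
\pi_*=(1-\alpha)\delta_0+\alpha\pi\qquad\text{for some }\alpha\in(0,1].
\]

\medskip\noindent\textbf{Step 3} (convergence).
Let $A\subset I$ be a Borel set. By (F1) and Fatou's lemma, $P_1\ind_A$ and $P_1\ind_{I\setminus A}$ are lower semicontinuous on $I$. Their sum $P_1\ind_I=\lim_{y\downarrow0}h_1(\cdot,y)/y$ is concave, hence continuous, so both are continuous. By Lemma \ref{l:zero}, $P_1\ind_A$ extends continuously to $[0,\infty)$ with value $0$ at $0$. It is bounded and $\pi_*(\{\infty\})=0$, so
\[
\pi_{t_n}(P_1\ind_A)\longrightarrow\alpha\,\pi(P_1\ind_A)=\alpha e^{-\lambda_0}\pi(A).
\]
The Markov property now gives
\[
\pi_{t_n+1}(A)=\frac{\pi_{t_n}(P_1\ind_A)}{\pi_{t_n}(P_1\ind_I)}\longrightarrow\pi(A).
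\]
Since the original sequence of times was arbitrary, $\pi_t(A)\to\pi(A)$ as $t\to\infty$.
\end{proof}

\subsection{Arbitrary initial distributions for an entrance boundary}\label{s:entrance}
It remains to control starting points near $\infty$. For this we repeat the recursion of Lemma \ref{l:zero} at the other endpoint.

\begin{proof}[Proof of Theorem \ref{t:entrance}]
The entrance condition implies $\rho((1,\infty))<\infty$, so inaccessibility forces $\ell=\infty$. Thus absorption is certain. Together with \eqref{e:access}, the entrance condition also gives $M:=\int_Iz\,m(dz)<\infty$. For $f\in L^2(I,m)$, (F2) and the inequality $2|f(x)f(z)|\le f(x)^2+f(z)^2$ yield
\[
\int_0^\infty\langle f,e^{-tL}f\rangle\,dt\le\iint(x\wedge z)\,f(x)^2\,m(dz)\,m(dx)\le M\|f\|^2.
\]
Hence $\lambda_0\ge1/M$, and Theorem \ref{t:main} ii) applies.

Let $S(t)=\sup_{x\in I}\Pr^x(T_0>t)$, and choose $a$ with $\int_a^\infty z\,m(dz)\le\kappa/2$. For $x>a$, (F2) gives $\Pr^x(T_a>1)\le\E^x[T_a]\le\kappa/2$. For $x\le a$ we have $\Pr^x(T_0>t)\le\Pr^a(T_0>t)$, because a path from $a$ to $0$ passes through $x$. By the strong Markov property, Lemma \ref{l:zero} and \eqref{e:harnack},
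\[
S(t+1)\le\tfrac\kappa2S(t)+\Pr^a(T_0>t)\le\tfrac\kappa2S(t)+C_{\delta_a}V(a)H(t).
\]
Also $H(t+1)\ge\kappa H(t)$, since $P_1g\ge\kappa g$. As in Lemma \ref{l:zero}, it follows that $S(t)\le CH(t)$ for some $C$ and all $t\geq 0$.

Now let $\nu$ be arbitrary and split it into its restrictions to $(0,N]$ and $(N,\infty)$. For large $N$ the first part is nonzero and, once normalized, is attracted to $\pi$. The second contributes at most $C\nu((N,\infty))H(t)$ to $\Pr^\nu(T_0>t)$. The bound \eqref{e:lower} holds for every $\nu$, so for each Borel set $A$,
\[
\limsup_{t\to\infty}\bigl|\Pr^\nu(Y_t\in A\mid T_0>t)-\pi(A)\bigr|\le\frac{C\,\nu((N,\infty))}{\nu(g)}.
\]
Letting $N\to\infty$ shows that $\pi$ attracts $\nu$. A quasistationary distribution is its own Yaglom limit, so it must equal $\pi$.
\end{proof}

\end{document}
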